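\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=$(\roman*)$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FF}{\mathbf{F}}
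\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Frobenius non-splitting of excellent rings with prescribed completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta and Murayama found excellent regular rings of characteristic $p$ with no nonzero $p^{-1}$-linear maps. We show that a complete local ring is the completion of an excellent ring with no such maps if and only if it has positive depth and its residue field is not $F$-finite. The excellent ring can be taken Henselian, and of cardinality $\aleph_1$ when the residue field is countable. This is optimal: a quasi-excellent $F$-pure ring whose generic points have countable $p$-degree is Frobenius split. The proof of the latter result also shows that every excellent regular ring of characteristic $p$ is Frobenius intersection flat. Finally, we show that Tate algebras with no nonzero $p^{-1}$-linear maps occur for every residue field of characteristic $p$ and every non-discrete value group.
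\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian ring of prime characteristic $p>0$, and let $F\colon R\to F_*R$ be the Frobenius map. The ring $R$ is \textsl{$F$-pure} if $F$ is a pure map of $R$-modules, and \textsl{Frobenius split} if $F$ has an $R$-linear left inverse. Regular rings are $F$-pure by Kunz's theorem \cite{Kun69}. The two conditions agree when $F$ is finite \cite{HR76}, and when $R$ is essentially of finite type over a complete local ring \cite{DMS}.

Datta and Murayama proved that they do not agree for all excellent rings \cite[Thm.\ A and Cor.\ C]{DM23}. Over a non-Archimedean field $k$ constructed by Gabber, the Tate algebras $T_n(k)$ and the convergent power series rings have no nonzero \textsl{$p^{-1}$-linear maps}, that is, no nonzero $R$-linear maps $F_*R\to R$. Their local examples have a complete valued field as residue field, and so have at least the cardinality of the continuum. Gabber's field requires a value group $\Gamma$ with $\Gamma/p\Gamma$ infinite, and the variant obtained from \cite{BK15} starts from a spherically complete field of infinite $p$-degree (see \cite[\S5]{DM23}). One would like to know which of these features are needed.

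\begin{question}\label{q:main}
Which complete local rings are completions of excellent rings with no nonzero $p^{-1}$-linear maps? How small can such rings be? For which residue fields and value groups do Tate algebras give examples?
\end{question}

We answer all three parts. Our main theorem is the following.

\begin{customthm}{A}
Let $(T,\fm,k)$ be a complete Noetherian local ring of characteristic $p>0$. The following are equivalent:
\begin{enumerate}
\item $T$ is the completion of an excellent local ring $R$ with $\Hom_R(F_*R,R)=0$.
\item $\depth T>0$ and $[k:k^p]$ is infinite.
\end{enumerate}
When these hold, $R$ can be chosen Henselian, with $\Hom_R(F^e_*R,R)=0$ for all $e>0$, of cardinality $\max\{|k|,\aleph_1\}$, and with $F_*R$ generated by $\max\{[k:k^p],\aleph_1\}$ elements. Neither cardinal can be lowered for any $R$ as in $(i)$.
\end{customthm}

In particular, over every field $k$ of characteristic $p$ that is not $F$-finite there are excellent Henselian regular local rings of every positive dimension, with residue field $k$, that are not Frobenius split. The lower bounds in Theorem A come from a splitting theorem, which holds for rings that need not be local or regular.

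\begin{customthm}{B}
Let $R\ne0$ be a quasi-excellent ring of characteristic $p>0$ such that $[\kappa(\fp):\kappa(\fp)^p]\le\aleph_0$ for every minimal prime $\fp$. Then $R$ has a nonzero $p^{-1}$-linear map. If $R$ is $F$-pure, then $R$ is Frobenius split.
\end{customthm}

This was known for excellent domains whose fraction field has finite $p$-degree, which are $F$-finite \cite{DS18}, and for excellent discrete valuation rings \cite[\S1]{DMS}. Theorems A and B together give the following, with no assumption on the size of the continuum.

\begin{customcor}{C}\leavevmode
\begin{enumerate}
\item An $F$-pure complete local ring is the completion of an excellent $F$-pure local ring that is not Frobenius split if and only if it is not a field and its residue field is not $F$-finite.
\item The least cardinality of an excellent $F$-pure ring of characteristic $p$ that is not Frobenius split is $\aleph_1$. It is attained by a Henselian discrete valuation ring with countable residue field.
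\end{enumerate}
\end{customcor}

The proof of Theorem B rests on a fact about regular rings. A regular ring $A$ is \textsl{Frobenius intersection flat} if the flat module $F_*A$ is Mittag-Leffler; see \cite{DET} for the equivalence with the usual definition.

\begin{customthm}{D}
If $A$ is an excellent regular ring of characteristic $p>0$, then $F_*A$ and $\Omega_{A/\FF_p}$ are flat Mittag-Leffler $A$-modules. In particular, $A$ is Frobenius intersection flat.
\end{customthm}

Datta, Epstein, Schwede, and Tucker proved Frobenius intersection flatness for Tate algebras and for regular rings essentially of finite type over a local $G$-ring. For arbitrary excellent regular rings they proved that Frobenius powers commute with intersections of radical ideals \cite[\S1]{DEST}. By Sharp's theorem \cite{Sha12}, Theorem D implies that every reduced quotient of an excellent regular ring of characteristic $p$ has a test element.

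Our last result is the sharp form of the theorem of Datta and Murayama for Tate algebras themselves. It applies, for example, to residue field $\FF_p$ and value group $\ZZ[1/p]$ or $\RR$.

\begin{customthm}{E}
Let $K$ be a field of characteristic $p>0$ and let $\Gamma\subseteq\RR$ be a nonzero subgroup. The following are equivalent:
\begin{enumerate}
\item There is a non-Archimedean field $k$ of characteristic $p$, with residue field $K$ and value group $\Gamma$, such that no $k$-affinoid domain of positive dimension has a nonzero $p^{-1}$-linear map. In particular, no $T_n(k)$ with $n>0$ has one.
\item $\Gamma$ is not discrete.
\end{enumerate}
\end{customthm}

The rings in Theorem A are obtained by adjoining $\aleph_1$ lacunary power series to a small excellent subring of $k\ps{x_1,\dots,x_d}$. One family of derivations shows that the result is excellent, and a second family shows that it has no $p^{-1}$-linear maps. Two ingredients have classical sources. We adjoin the tails of a power series as in the constructions of Heinzer, Rotthaus, and Wiegand \cite{HRW21}. We index the series by branches of a tree and apply the pigeonhole principle, as in constructions of almost free modules of size $\aleph_1$ \cite{Eda89,GS98}. For earlier theorems on rings with prescribed completion, see \cite{Hei93,Loe03}.

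\subsection*{Organization of the paper}
Section \ref{s:review} collects the results we quote. Section \ref{s:split} proves Theorems D and B. Section \ref{s:local} contains the main construction and the proofs of Theorem A and Corollary C. Section \ref{s:field}, which is independent of the others, proves Theorem E.

\subsection*{Notation}
We write $\kappa(\fp)$ for the residue field at a prime $\fp$, and $\Omega_A$ for $\Omega_{A/\FF_p}$. A \textsl{$p^{-e}$-linear map} on $R$ is an additive map $\phi\colon R\to R$ with $\phi(a^{p^e}r)=a\phi(r)$ for all $a,r\in R$. Non-Archimedean fields are complete and nontrivially valued, and valuations are written additively.

\section{A review of regular maps and Mittag-Leffler modules}\label{s:review}

\subsection{Regular maps}
A map of Noetherian rings is \textsl{regular} if it is flat with geometrically regular fibers.

\begin{theorem}\label{t:facts}
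Let all rings below be Noetherian of characteristic $p$.
\begin{enumerate}
\item A regular local ring $A$ with $A\to\widehat A$ regular is excellent. The Henselization of an excellent local ring is excellent.
\item If $R$ is quasi-excellent, then $R$ is a Nagata ring, and the map from $R$ to its completion along any ideal is regular.
\item A flat local map of complete local rings with geometrically regular closed fiber is regular.
\item If $R\to R'$ is regular, then $F_*R\otimes_RR'\to F_*R'$ is a faithfully flat ring map. In particular, it is a pure map of $R'$-modules.
\item If $A$ is regular, then $\Omega_A$ is flat. If in addition $\Omega_A$ is projective, then $A$ is formally smooth over $\FF_p$.
\item Let $\fQ$ be a prime of a power series ring $S$ in finitely many variables over a field. If $g\in\fQ$ and $g\notin\fQ^2S_\fQ$, then $Dg\notin\fQ$ for some derivation $D\colon S\to S$.
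\end{enumerate}
\end{theorem}

\begin{proof}[References]
For $(i)$, see \cite[Thm.\ 32.4]{Mat89}, \cite[Thm.\ 76]{Mat80}, and \cite[18.7.6]{EGA}. For $(ii)$, see \cite[Thm.\ 78]{Mat80} and \cite[Tag 0AH2]{Stacks}. Part $(iii)$ is \cite[Tag 07PM]{Stacks}, and $(iv)$ is the Radu--Andr\'e theorem \cite{Rad92,And93}. Part $(v)$ holds because $A$ is a filtered colimit of smooth $\FF_p$-algebras by Popescu's theorem; see \cite[Tags 07GC and 031J]{Stacks}. Part $(vi)$ is Nagata's Jacobian criterion \cite[Thm.\ 30.10]{Mat89}.
\end{proof}

For any local $\FF_p$-algebra $(A,\fp,K)$, the sequence
\begin{equation}\label{e:conormal}
0\longrightarrow\fp/\fp^2\longrightarrow\Omega_A\otimes_AK\longrightarrow\Omega_K\longrightarrow0
\end{equation}
is exact \cite[Thm.\ 25.2]{Mat89}. This gives the following standard criterion.

\begin{lemma}\label{l:criterion}
A map $A\to S$ of regular rings of characteristic $p$ is regular if and only if $\Omega_A\otimes_A\kappa(\fq)\to\Omega_S\otimes_S\kappa(\fq)$ is injective for every prime $\fq$ of $S$.
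\end{lemma}

\begin{proof}
Localize to obtain a local map $(A,\fp,K)\to(S,\fq,L)$. By \eqref{e:conormal}, injectivity at $\fq$ is equivalent to the injectivity of both
\[
\fp/\fp^2\otimes_KL\longrightarrow\fq/\fq^2
\qquad\text{and}\qquad
\Omega_K\otimes_KL\longrightarrow\Omega_{S/\fp S}\otimes L.
\]
The first map is injective if and only if $A\to S$ is flat and $S/\fp S$ is regular. In that case, the second is injective if and only if $S/\fp S$ is geometrically regular over $K$, by \cite[Tag 07E5]{Stacks}.
\end{proof}

\subsection{Mittag-Leffler modules}
An $R$-module $M$ is \textsl{Mittag-Leffler} if $M\otimes\prod_iQ_i\to\prod_i(M\otimes Q_i)$ is injective for every family of modules $Q_i$. We use the following results of Raynaud and Gruson \cite{RG71}; see also \cite[Tags 059S, 059T, 059N, 05A5, and 059X]{Stacks}.

\begin{theorem}\label{t:ML}
Let $R$ be a Noetherian ring.
\begin{enumerate}
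\item A flat module $M$ is Mittag-Leffler if and only if, for every $r$ and every $m\in R^r\otimes M$, there is a smallest submodule $W\subseteq R^r$ with $m\in W\otimes M$.
\item Every product of copies of $R$ is flat Mittag-Leffler. Being flat Mittag-Leffler is preserved by finite direct sums, base change, and passage to pure submodules, and it descends along faithfully flat maps.
\item A countably generated flat Mittag-Leffler module is projective.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:fibers}
Let $u\colon M\to N$ be a map of flat modules over a Noetherian ring $R$. If $u\otimes\kappa(\fq)$ is injective for every prime $\fq$, then $u$ is pure.
\end{lemma}

\begin{proof}
By flatness $M/\fq M\subseteq M\otimes\kappa(\fq)$, so $u\otimes R/\fq$ is injective. Using a prime filtration and flatness again, $u\otimes Q$ is injective for every finitely generated module $Q$.
\end{proof}

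\section{Frobenius splitting in countable \texorpdfstring{$p$}{p}-degree}\label{s:split}

\subsection{Excellent regular rings}
We begin with power series rings.

\begin{lemma}\label{l:power}
Let $A$ be a Noetherian ring of characteristic $p$ and let $S=A\ps{X}$, where $X=(X_1,\dots,X_h)$.
\begin{enumerate}
\item If $F_*A$ is projective over $A$, then $F_*S$ is flat Mittag-Leffler over $S$.
\item If $A$ is a field, then $\Omega_S$ is flat Mittag-Leffler over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The module $F_*S$ is a direct sum of $p^h$ copies of $(F_*A)\ps X$, which is a summand of $A^{(I)}\ps X$ for some set $I$. Consider the exact sequence
\[
0\longrightarrow A^{(I)}\ps X\longrightarrow S^I\longrightarrow (A^I/A^{(I)})\ps X\longrightarrow0.
\]
The $A$-module $A^I/A^{(I)}$ is flat, being a filtered colimit of products of copies of $A$. The last term is therefore the $(X)$-adic completion of a flat $A[X]$-module, and is flat over $S$ \cite[Tag 0AGW]{Stacks}. Hence $A^{(I)}\ps X$ is pure in $S^I$, and Theorem \ref{t:ML}$(ii)$ applies.

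$(ii)$ It suffices to show that the map $\Omega_S\to\prod_DS$ given by all derivations $D\colon S\to S$ is pure. We use Lemma \ref{l:fibers}. Let $\fq$ be a prime, and let $\omega=\sum_{j=1}^ra_j\,df_j\in\Omega_S$ have nonzero image in $\Omega_S\otimes\kappa(\fq)$. We must find $D$ with $\sum a_jDf_j\notin\fq$.

Put $S'=S\ps{Y_1,\dots,Y_r,Z}$, and let $\fQ$ be the kernel of the map
\[
S'\longrightarrow\kappa(\fq)^{1/p}\ps Z,\qquad Y_j\longmapsto f_j^{1/p}Z.
\]
Then $\fQ$ lies over $\fq$, does not contain $Z$, and contains $g=\sum a_j(Y_j^p-Z^pf_j)$. In $\Omega_{S'}\otimes\kappa(\fQ)$ we have $dg=-Z^p\omega$. This is nonzero by Lemma \ref{l:criterion}, since $S\to S'$ is regular by Theorem \ref{t:facts}$(iii)$. Thus $g\notin\fQ^2S'_\fQ$. By Theorem \ref{t:facts}$(vi)$, some derivation $D'$ of $S'$ has $D'g\notin\fQ$, and so $\sum a_jD'f_j\notin\fq S'$. The coefficient in $D'|_S$ of each monomial in $Y_1,\dots,Y_r,Z$ is a derivation of $S$, and one of these is the required $D$.
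\end{proof}

The next lemma supplies the openness property needed to pass from local rings to arbitrary ones.

\begin{lemma}\label{l:open}
Let $A$ be an excellent regular ring of characteristic $p$, and let $M$ be $F_*A$ or $\Omega_A$. Suppose $e_1,\dots,e_s\in M$ are linearly independent in $M\otimes\kappa(\fp)$. Then there is $f\notin\fp$ such that they are linearly independent in $M\otimes\kappa(\fq)$ for all $\fq\in V(\fp)\cap D(f)$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_h\in A$ be a regular system of parameters of $A_\fp$. Choose $w_{h+1},\dots,w_l\in A$ with $p$-independent images in $\kappa(\fp)$. Let $\mathcal V$ be the family of monomials $w^\alpha$ with $0\le\alpha_i<p$ if $M=F_*A$, and the family of differentials $dw_i$ if $M=\Omega_A$. The field $\kappa(\fp)$ has a $p$-basis contained in $A/\fp$, and we may take $w_{h+1},\dots,w_l$ to lift a large finite part of it. We can therefore assume that the $e_j$ lie in the span of $\mathcal V$ in $M\otimes\kappa(\fp)$. Here we use the $\fp$-adic filtration of $A_\fp/\fp^{[p]}A_\fp$ in the first case, and \eqref{e:conormal} in the second.

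Consider the finite free $A$-algebra
\[
B=A[Y_1,\dots,Y_l]/(Y_1^p-w_1,\dots,Y_l^p-w_l).
\]
The map $\Spec B\to\Spec A$ is a homeomorphism. The local ring $B_\fp$ has dimension $h$, and its quotient by $(Y_1,\dots,Y_h)$ is a field, so it is regular. Since $A$ is excellent, $B_\fq$ is regular for all $\fq$ in a neighborhood $U$ of $\fp$.

We claim that $\mathcal V$ is linearly independent in $M\otimes\kappa(\fq)$ for $\fq\in U$. The map $B_\fq\to F_*A_\fq$ sending $Y_i$ to $w_i$ is a local map between regular local rings of the same dimension, with zero-dimensional closed fiber. It is faithfully flat by \cite[Thm.\ 23.1]{Mat89}, so it is injective after tensoring with $\kappa(\fq)$. This proves the claim for $F_*A$. Next, let $\fQ\subseteq A[Y]$ be the preimage of the prime of $B$ over $\fq$. The $l$ elements $Y_i^p-w_i$ define a regular quotient of $A[Y]_\fQ$ of codimension $l$, so they are part of a regular system of parameters. By \eqref{e:conormal}, their differentials $-dw_i$ are independent in $\Omega_{A[Y]}\otimes\kappa(\fQ)$. This proves the claim for $\Omega_A$.

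Finally, choose $f\notin\fp$ with $D(f)\subseteq U$ such that, in $M\otimes(A/\fp)_f$, the $e_j$ are expressed in terms of $\mathcal V$ by a matrix with an invertible $s\times s$ minor. This $f$ has the required property.
\end{proof}

The passage from local to global in the next proof follows the method of Datta, Epstein, and Tucker \cite{DET}.

\begin{proof}[Proof of Theorem D]
Let $M$ be $F_*A$ or $\Omega_A$. It is flat by Kunz's theorem or by Theorem \ref{t:facts}$(v)$. Let $\fp$ be a prime and put $S=\widehat{A_\fp}$. The map $F_*A\otimes_AS\to F_*S$ is pure by Theorem \ref{t:facts}$(iv)$, and $\Omega_A\otimes_AS\to\Omega_S$ is pure by Lemmas \ref{l:criterion} and \ref{l:fibers}. By Lemma \ref{l:power} and Theorem \ref{t:ML}$(ii)$, the $A_\fp$-module $M_\fp$ is Mittag-Leffler.

We now check the condition of Theorem \ref{t:ML}$(i)$ for $m\in A^r\otimes M$. Fix $\fp$, and let $v_1,\dots,v_s\in A^r$ minimally generate the smallest submodule of $A_\fp^r$ attached to $m$ by that theorem. Write
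\[
fm=\sum_jv_j\otimes e_j\qquad\text{with }f\notin\fp\text{ and }e_j\in M.
\]
The $e_j$ are independent in $M\otimes\kappa(\fp)$. Indeed, if $e_s\equiv\sum_{j<s}c_je_j$ modulo $\fp M_\fp$, then we could use the strictly smaller submodule generated by $\fp v_s$ and the elements $v_j+c_jv_s$. By Lemma \ref{l:open}, we may assume that the $e_j$ are independent at each point of $E(\fp)=V(\fp)\cap D(f)$.

Let $W(\fp)\subseteq A^r$ be the preimage of $\sum_jA_fv_j$. Flatness of $M$ gives $m\in W(\fp)\otimes M$. Suppose that also $m\in W'\otimes M$, and let $\fq\in E(\fp)$. The map $A_\fq^s\to M_\fq$ given by the $e_j$ is pure: by Lazard's theorem it is a filtered colimit of maps to finite free modules, and these are injective modulo $\fq$, hence split. Tensoring it with $A^r/W'$ shows that each $v_j$ lies in $W'_\fq$. Thus $W(\fp)_\fq\subseteq W'_\fq$.

By Noetherian induction, finitely many sets $E(\fp_i)$ cover $\Spec A$. Put $W=\bigcap_iW(\fp_i)$. Then $m\in W\otimes M$ by flatness, and $W\subseteq W'$ for every $W'$ as above.
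\end{proof}

\subsection{Singular rings}
For singular rings we use a weaker condition, which is a case of the stationarity studied in \cite{AH08}.

\begin{definition}
Let $M$ be a module over a Noetherian ring $R$, and let $m=(m_1,\dots,m_r)\in M^r$. For a finitely generated submodule $N\subseteq M$ containing the $m_i$, put
\[
W_N(m)=\bigl\{(\phi(m_1),\dots,\phi(m_r)):\phi\in\Hom_R(N,R)\bigr\}\subseteq R^r.
\]
These modules decrease as $N$ grows. We call $M$ \textsl{stationary} if, for every $r$ and $m$, there is a smallest one. We then denote it by $W(m)$.
\end{definition}

\begin{lemma}\label{l:stat}
Let $M$ be a module over a Noetherian ring $R$.
\begin{enumerate}
\item If $M$ is flat Mittag-Leffler, then it is stationary.
\item Let $\theta\colon M\to G$ be a map such that $\theta\otimes Q$ is injective for every injective module $Q$. If $G$ is stationary, then so is $M$.
\item Let $R\to R_i$ be finitely many flat maps of Noetherian rings whose images cover $\Spec R$. If each $M\otimes_RR_i$ is stationary over $R_i$, then $M$ is stationary.
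\item If $M$ is stationary and countably generated, then every element of $W(m)$ equals $(\phi(m_1),\dots,\phi(m_r))$ for some $\phi\in\Hom_R(M,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $W$ be as in Theorem \ref{t:ML}$(i)$ and write $m=\sum v_j\otimes e_j$ with $v_j\in W$. If $N$ contains the $e_j$, then $W_N(m)\subseteq W$. On the other hand, every inclusion $N\subseteq M$ factors through a finite free module by Lazard's theorem. Taking coordinates in that free module gives $m\in W_N(m)\otimes M$, so $W\subseteq W_N(m)$.

$(ii)$ For $Q$ injective and $N$ finitely generated, we have $N\otimes Q\cong\Hom(\Hom(N,R),Q)$. Hence, for $q=(q_i)\in Q^r=\Hom(R^r,Q)$, the element $\sum m_i\otimes q_i$ vanishes in $M\otimes Q$ if and only if $q(W_N(m))=0$ for some $N$. The same holds for $G$.

Put $W=W(\theta m)$. Composing functionals with $\theta$ shows that $W\subseteq W_N(m)$ for every $N$. Choose $Q$ injective and $q\colon R^r\to Q$ with kernel $W$. Then $\sum\theta(m_i)\otimes q_i=0$, and so $\sum m_i\otimes q_i=0$. Thus $W_N(m)\subseteq W$ for some $N$.

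$(iii)$ The formation of $W_N(m)$ commutes with flat base change. The modules $N\otimes R_i$ are cofinal among finitely generated submodules of $M\otimes R_i$. Hence there is an $N$ such that $(W_N(m)/W_{N'}(m))\otimes R_i=0$ for all $N'\supseteq N$ and all $i$. It follows that $W_N(m)=W_{N'}(m)$.

$(iv)$ For $g\in M$, the projection $W(m,g)\to W(m)$ is surjective, since both modules can be computed with a single $N$. Let $g_1,g_2,\dots$ generate $M$, and lift the given element successively to $W(m,g_1,\dots,g_n)$ for all $n$. This assigns values to the $m_i$ and the $g_n$. Any finitely many of these values come from a linear map, so together they define $\phi$.
\end{proof}

The next lemma adapts the argument behind Fedder's criterion \cite{Fed83}.

\begin{lemma}\label{l:fedder}
Let $S$ be a regular ring with $F_*S$ Mittag-Leffler, and let $T=S/I$. Then $F_*T$ is a stationary $T$-module.
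\end{lemma}

\begin{proof}
Put $S'=S/I^{[p]}$. Then $F_*S'=F_*S\otimes_ST$ is flat Mittag-Leffler over $T$. Let $u_1,\dots,u_s$ generate $(I^{[p]}:I)$, and define
\[
\theta\colon F_*T\longrightarrow(F_*S')^s,\qquad a\longmapsto(u_1a,\dots,u_sa).
\]
By Lemma \ref{l:stat}$(i)$ and $(ii)$, it suffices to show that $\theta\otimes_TQ$ is injective for every injective $T$-module $Q$.

We have $Q=(0:_EI)$, where $E$ is the injective hull of $Q$ over $S$. The Frobenius pullback $F^*E$ is again an injective $S$-module \cite[Prop.\ 1.5]{HS93}. By flatness, $Q'=F^*Q$ equals $(0:_{F^*E}I^{[p]})$, so it is injective over $S'$. The map $\theta\otimes Q$ is the map $Q'/IQ'\to(Q')^s$ given by the $u_j$. If $a_1,\dots,a_l$ generate $I$, then
\[
(S')^s\xrightarrow{(u_j)}S'\xrightarrow{(a_i)}(S')^l
\]
is exact. Applying $\Hom_{S'}(-,Q')$ gives the required injectivity.
\end{proof}

\begin{proof}[Proof of Theorem B]
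We first show that $F_*R$ is countably generated. For a minimal prime $\fp$, the field $\kappa(\fp)^{1/p}$ is a countable union of finite extensions of $\kappa(\fp)$. The integral closure of $R/\fp$ in each of them is finite, because $R$ is Nagata. Thus $F_*(R/\fp)$ is countably generated. The same follows for $F_*(R/\fq)$ for every prime $\fq$, and then for $F_*R$ by a prime filtration.

Next we show that $F_*R$ is stationary. Let $\fp$ be any prime, and choose $f\notin\fp$ such that $A=(R/\fp)_f$ is regular. The modules $F_*A$ and $\Omega_A$ are countably generated, the latter by the differentials of generators of the former. Both are projective by Theorems D and \ref{t:ML}$(iii)$, so $A$ is formally smooth over $\FF_p$.

Let $R'$ be the $\fp$-adic completion of $R_f$. By formal smoothness, $R'\to A$ has a section. Hence $R'$ is a quotient of a regular ring $A\ps{X_1,\dots,X_h}$. By Lemmas \ref{l:power}$(i)$ and \ref{l:fedder}, $F_*R'$ is stationary over $R'$. Since $R\to R'$ is regular, $F_*R\otimes_RR'$ is a pure submodule of $F_*R'$, so it is stationary by Lemma \ref{l:stat}$(ii)$. The image of $\Spec R'$ contains $V(\fp)\cap D(f)$, and finitely many such sets cover $\Spec R$. By Lemma \ref{l:stat}$(iii)$, $F_*R$ is stationary.

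By Lemma \ref{l:stat}$(iv)$, every element of the ideal $W(1)$ is the value at $1$ of a $p^{-1}$-linear map. If $R$ is $F$-pure, then $R\to N$ is pure for every finitely generated $N\subseteq F_*R$ containing $1$, and it splits because its cokernel is finitely presented. So $W(1)=R$, and $R$ is Frobenius split. In general, for a minimal prime $\fp$ there is a linear map
\[
F_*R_\fp\longrightarrow F_*\kappa(\fp)\longrightarrow\kappa(\fp)\lhook\joinrel\longrightarrow R_\fp
\]
that is nonzero at $1$. Thus $W_N(1)_\fp\ne0$ for every $N$, and so $W(1)\ne0$.
\end{proof}

\section{A local construction}\label{s:local}

In this section $k$ is a field of characteristic $p$ with $p$-basis $\cB$, and $S=k\ps{x_1,\dots,x_d}$ has maximal ideal $\fm$. For $b\in\cB$, let $\partial_b$ be the derivation of $k$ that sends $b$ to $1$ and the other elements of $\cB$ to $0$. We extend it to $S$ coefficientwise. Each element of $k$ is killed by all but finitely many $\partial_b$. Hence, for fixed $f\in S$ and $j\geq0$,
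\begin{equation}\label{e:decay}
\partial_bf\in\fm^j\quad\text{for all but finitely many }b\in\cB.
\end{equation}
For a subring $B\subseteq S$, we write $B_\fm\subseteq S$ for its localization at $\fm\cap B$.

\subsection{Excellent subrings of a power series ring}
Suppose that $k[x_1,\dots,x_d]\subseteq A=A_\fm\subseteq S$, and that $JS\cap A=J$ for every finitely generated ideal $J$ of $A$. The latter holds, for instance, if $A\to S$ is flat. Then $A$ is Noetherian and $A/(x_1,\dots,x_d)^j=S/\fm^j$ for all $j$. Thus $A$ is a regular local ring with completion $S$.

\begin{definition}
A \textsl{model} of $S$ is a ring $A$ with $k[x_1,\dots,x_d]\subseteq A=A_\fm\subseteq S$ such that $A\to S$ is flat with geometrically regular fibers.
\end{definition}

By Theorem \ref{t:facts}$(i)$, a model is an excellent regular local ring with completion $S$.

\begin{lemma}\label{l:base}
Every countable subset $Z\subseteq S$ is contained in a countable subring $C\subseteq S$ such that $k[C]_\fm$ is a model.
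\end{lemma}

\begin{proof}
Start with the field generated by the coefficients of the elements of $Z$. Expand each of its elements as a finite sum $\sum_\nu a_\nu^pb^\nu$ of monomials in $\cB$, and adjoin the $a_\nu$ and the elements of $\cB$ that occur. Repeating this countably many times gives a countable subfield $k_0\subseteq k$ with $p$-basis $\cB_0=\cB\cap k_0$, such that $Z\subseteq S_0=k_0\ps{x_1,\dots,x_d}$. The extension $k/k_0$ is separable, so $S_0\to S$ is regular by Theorem \ref{t:facts}$(iii)$.

Define countable subrings $C_0\subseteq C_1\subseteq\cdots$ of $S_0$ as follows. Let $C_0=k_0[x_1,\dots,x_d,Z]$, and obtain $C_{n+1}$ from $C_n$ by adjoining:
\begin{itemize}
\item the inverse of each element of $C_n$ that is a unit of $S_0$;
\item for all $a,a_1,\dots,a_r\in C_n$ with $a\in(a_1,\dots,a_r)S_0$, one choice of $h_i\in S_0$ with $a=\sum h_ia_i$;
\item for every $l$ and every finite set $G\subseteq C_n[Y_1,\dots,Y_l]$, the coefficients of a finite generating set of the radical ideal of $S_0[Y]$ that defines the non-regular locus of $S_0[Y]/(G)$.
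\end{itemize}
The last locus is closed because $S_0$ is excellent. Put $C=\bigcup_nC_n$. By the first two conditions, $C$ is a regular local ring with completion $S_0$.

Let $D$ be a domain that is a finite $C$-algebra. By the third condition, the radical ideal $J$ defining the non-regular locus of $D\otimes_CS_0$ is generated by elements of $D$. If $J$ were zero, then $D\otimes_CS_0$ would be a nonzero reduced Noetherian ring with no regular point, which is impossible. So $J$ contains a nonzero element of $D$, and $\Frac(D)\otimes_CS_0$ is regular. Every finite extension of a residue field of $C$ has the form $\Frac(D)$. Hence $C\to S_0$ is regular, and so is $C\to S$.

For a finitely generated extension $\ell$ of $k_0$ inside $k$, the ring $C\otimes_{k_0}\ell$ is Noetherian. Its completion along $(x_1,\dots,x_d)$ is $\ell\ps{x_1,\dots,x_d}$, over which $S$ is flat. Passing to the colimit, $C\otimes_{k_0}k\to S$ is flat. The localization of $C\otimes_{k_0}k$ at the preimage of $\fm$ therefore maps faithfully flatly to $S$, and is identified with $A=k[C]_\fm$.

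It remains to apply Lemma \ref{l:criterion} to $A\to S$. For a prime $\fq$ of $S$, each element of $\Omega_A\otimes\kappa(\fq)$ has the form
\[
\omega+\sum_{b\in\cB\setminus\cB_0}\lambda_b\,db\qquad\text{with }\omega\in\Omega_C\otimes\kappa(\fq).
\]
Suppose it vanishes in $\Omega_S\otimes\kappa(\fq)$. For $b\notin\cB_0$, the derivation $\partial_b$ kills $S_0$, so $\lambda_b=0$. Then $\omega=0$, because $C\to S$ is regular.
\end{proof}

Let $x$ be one of the variables. The \textsl{tails} of $y=\sum_lc_lx^l\in k\ps x$ are the series $y^{[j]}=\sum_{l\ge j}c_lx^{l-j}$ for $j\ge0$. They satisfy $y^{[j]}=c_j+xy^{[j+1]}$.

\begin{lemma}\label{l:adjoin}
Let $A$ be a model, let $x$ be one of the variables, and let $(y_\sigma)_{\sigma\in\Sigma}$ be a family in $k\ps x$. Suppose that the $dy_\sigma$ are linearly independent in $\Omega_{S/A}\otimes\kappa(\fq)$ for every prime $\fq$ of $S$ not containing $x$. Let $B$ be generated over $A$ by all tails of all $y_\sigma$. Then the $y_\sigma$ are algebraically independent over $A$, and $B_\fm$ is a model.
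\end{lemma}

\begin{proof}
For distinct $\sigma_1,\dots,\sigma_r$, the map $A[Y_1,\dots,Y_r]\to S[1/x]$ sending $Y_i$ to $y_{\sigma_i}$ is regular by Lemma \ref{l:criterion}. In particular, it is flat and injective. It follows that $B[1/x]$ is the polynomial ring over $A[1/x]$ in the $y_\sigma$, and that $B[1/x]\to S[1/x]$ is flat. Moreover, $\Omega_B\otimes\kappa(\fq)\to\Omega_S\otimes\kappa(\fq)$ is injective whenever $x\notin\fq$.

The relation between consecutive tails gives $B=A+xB$. Also $xB\cap A\subseteq xS\cap A=xA$. Hence $B/xB=A/xA$, and $S/xS$ is flat over $B/xB$. Since $x$ is a nonzerodivisor on $B$ and on $S$, we have $\operatorname{Tor}^B_i(N,S)=0$ for $i>0$ whenever $xN=0$, and therefore whenever $N$ is $x$-power torsion. The same vanishing holds when $x$ acts invertibly on $N$. For arbitrary $N$, the kernel and cokernel of $N\to N[1/x]$ are $x$-power torsion, so $\operatorname{Tor}_1^B(N,S)=0$. Thus $B\to S$ is flat, and $B_\fm$ is a regular local ring with completion $S$.

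The fibers of $B_\fm\to S$ over primes containing $x$ are fibers of $A/xA\to S/xS$, so they are geometrically regular. The other fibers are geometrically regular by Lemma \ref{l:criterion} applied to $B_\fm[1/x]\to S[1/x]$.
\end{proof}

\subsection{Models with no \texorpdfstring{$p^{-1}$}{p-1}-linear maps}
We need one elementary estimate.

\begin{lemma}\label{l:AR}
Let $(T,\mathfrak n)$ be a Noetherian local ring and let $x,g\in T$. Suppose that $x^{a_n}g\in\mathfrak n^{b_n}$ for positive integers $a_n,b_n$ with $b_n/a_n\to\infty$. Then $g$ is killed by a power of $x$.
\end{lemma}

\begin{proof}
After dividing by the $x$-power torsion, we may assume that $x$ is a nonzerodivisor. By the Artin--Rees lemma, there is a $c$ such that $xh\in\mathfrak n^{j+c}$ implies $h\in\mathfrak n^j$ for all $j\ge0$. Hence $g\in\mathfrak n^{b_n-ca_n}$ for large $n$, and $g=0$ by Krull's intersection theorem.
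\end{proof}

The following theorem gives a single regular ring all of whose quotients of positive depth are examples.

\begin{theorem}\label{t:main}
Suppose that $[k:k^p]$ is infinite, and let $Z\subseteq S$ be countable. There is a Henselian model $A$ of $S$ containing $Z$ with the following properties:
\begin{enumerate}
\item For every ideal $J\subseteq A$ and every $e>0$, each $p^{-e}$-linear map on $A/J$ takes values in $H^0_\fm(A/J)$.
\item $|A|\le\max\{|k|,\aleph_1\}$, and $F_*A$ is generated by at most $\max\{[k:k^p],\aleph_1\}$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the power series.}
Choose $C=\{c_1,c_2,\dots\}$ as in Lemma \ref{l:base}, and put $A_0=k[C]_\fm$. For $n=1,2,\dots$ in turn, we choose finitely many new elements of $\cB$, said to be \textsl{of level $n$}. They are labeled
\[
u_n\qquad\text{and}\qquad b_{i,s}\quad(1\le i\le d,\ s\in\{0,1\}^n).
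\]
Since $\cB$ is infinite, \eqref{e:decay} lets us choose all of them distinct, and so that
\[
\partial_bc_j\in\fm^{(2n+2)!}\quad\text{whenever $b$ has level $n$ and $j\le n$.}
\]
For a sequence $\beta=(\beta_n)$ in which $\beta_n$ has level $n$, put
\[
S_\beta=\bigl\{f\in S:\partial_{\beta_n}f\in\fm^{(2n+2)!}\text{ for all large }n\bigr\}.
\]
By the Leibniz rule, $S_\beta$ is a subring of $S$ and $(S_\beta)_\fm=S_\beta$. It contains $k$ and $C$, so it contains $A_0$.

Fix a set $\Sigma$ of $\aleph_1$ infinite binary sequences. For $\sigma=(\sigma_n)_{n\ge1}\in\Sigma$, let $\sigma|n$ denote its first $n$ terms, and define
\begin{equation}\label{e:y}
y_{i,\sigma}=\sum_{n\ge1}\Bigl(\sigma_n\,u_n^p\,x_i^{p(2n)!}+b_{i,\sigma|n}\,x_i^{p(2n+1)!}\Bigr)\in k\ps{x_i}.
\end{equation}
For $1\le i\le d$, let $A_i$ be obtained from $A_{i-1}$ by adjoining all tails of the $y_{i,\sigma}$, for $\sigma\in\Sigma$, and localizing at $\fm$.

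\medskip
\emph{Step 2: each $A_i$ is a model.}
Assume that $A_{i-1}$ is a model. We check the hypothesis of Lemma \ref{l:adjoin}. Let $\fq$ be a prime of $S$ with $x_i\notin\fq$. After clearing denominators, a linear relation among the $dy_{i,\tau}$ in $\Omega_{S/A_{i-1}}\otimes\kappa(\fq)$ gives an equality of finite sums
\[
\sum_\tau g_\tau\,dy_{i,\tau}=\sum_lh_l\,da_l\quad\text{in }\Omega_S\otimes\kappa(\fq),
\]
with $g_\tau,h_l\in S$ and $a_l\in A_{i-1}$. Fix an index $\sigma$ occurring on the left, and put $\beta_n=b_{i,\sigma|n}$. The derivations $\partial_{\beta_n}$ kill all tails of $y_{j,\tau}$ for $j\ne i$. Hence $A_{i-1}\subseteq S_\beta$. For large $n$, the sequences $\tau|n$ occurring on the left are distinct. Applying $\partial_{\beta_n}$ to the equality gives
\[
x_i^{p(2n+1)!}g_\sigma\in\fm^{(2n+2)!}+\fq\quad\text{for all large }n.
\]
By Lemma \ref{l:AR} in $S/\fq$, we get $g_\sigma\in\fq$. So the relation is trivial, and $A_i$ is a model.

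Let $A\subseteq S$ be the Henselization of $A_d$. It is a model by Theorem \ref{t:facts}$(i)$. The ring $A_d$ is a localization of the ring generated by $k$ and a set $X$ of at most $\aleph_1$ elements. Thus $A_d=A_d^p[\cB\cup X]$. Since $A$ is a filtered colimit of \'etale $A_d$-algebras, we have $|A|=|A_d|$ and $A=A^p[A_d]$. This proves $(ii)$.

\medskip
\emph{Step 3: proof of $(i)$.}
Put $u=(u_n)$. The element $u_n$ occurs in \eqref{e:y} only through its $p$-th power, so $\partial_{u_n}$ kills all tails of all $y_{i,\sigma}$. Hence $A_d\subseteq S_u$. Since $\Omega_{A/A_d}=0$, the differential of any element of $A$ is an $A$-linear combination of differentials of elements of $A_d$. Therefore
\begin{equation}\label{e:Su}
A\subseteq S_u.
\end{equation}

Let $R=A/J$. If $\psi$ is $p^{-e}$-linear and $a\in R$, then $r\mapsto\psi(ar^{p^{e-1}})$ is $p^{-1}$-linear and sends $1$ to $\psi(a)$. So it suffices to show, for each $p^{-1}$-linear map $\phi$ on $R$ and each $i$, that $\phi(1)$ is killed by a power of $x_i$. Write $x=x_i$ and $y_\sigma=y_{i,\sigma}$. Choose lifts $g\in A$ of $\phi(1)$ and $f_\sigma\in A$ of $\phi(y_\sigma)$.

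By \eqref{e:Su}, and because $\Sigma$ is uncountable, there are an integer $n_0$ and an infinite subset $\Sigma'\subseteq\Sigma$ with
\begin{equation}\label{e:uniform}
\partial_{u_n}f_\sigma\in\fm^{(2n+2)!}\quad\text{for all }n\ge n_0\text{ and all }\sigma\in\Sigma'.
\end{equation}
After increasing $n_0$, the same holds for $g$ and for a finite set of generators of $J$. In particular, $\partial_{u_n}(J)\subseteq JS+\fm^{(2n+2)!}$ for $n\ge n_0$.

Since $\Sigma'$ is infinite, there are arbitrarily large $n\geq n_0$ for which two sequences $\sigma,\tau\in\Sigma'$ first differ in position $n$. Say $\sigma_n=1$ and $\tau_n=0$. By \eqref{e:y},
\[
y_\sigma-y_\tau=\bigl(u_nx^{(2n)!}\bigr)^p+\bigl(x^{(2n+1)!}\bigr)^pz,
\]
where $z$ is a difference of two tails and so lies in $A$. Applying $\phi$, we find $h\in A$ with
\[
f_\sigma-f_\tau\equiv u_nx^{(2n)!}g+x^{(2n+1)!}h\pmod J.
\]
Now apply $\partial_{u_n}$. Using \eqref{e:uniform} and the choice of $n_0$, we obtain
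\[
x^{(2n)!}g\in\fm^{(2n+1)!}+JS.
\]
This holds for infinitely many $n$. By Lemma \ref{l:AR}, a power of $x$ kills the image of $g$ in $S/JS$. Since $R\subseteq S/JS$, that power kills $\phi(1)$.
\end{proof}

\begin{example}
Let $k=\FF_p(u_n,b_s)$, where the indeterminates are indexed by the integers $n\ge1$ and the nonempty finite binary strings $s$. Take $d=1$, $C=\FF_p[x]$, and $A_0=k[x]_{(x)}$, and define $y_\sigma$ by \eqref{e:y}. Then
\[
A_1=k(x,\,y_\sigma:\sigma\in\Sigma)\cap k\ps x
\]
is an excellent discrete valuation ring. Its fraction field is purely transcendental over $\FF_p$, of transcendence degree $\aleph_1$. Step 3 applies equally to $A_1$, so $A_1$ has no nonzero $p^{-1}$-linear map. If $\Sigma$ is replaced by a countable set, the resulting ring is Frobenius split by Theorem B.
\end{example}

\begin{proof}[Proof of Theorem A]
Assume $(ii)$. Write $T=S/I$ with $S=k\ps{x_1,\dots,x_d}$, and let $Z$ be a finite generating set of $I$. Let $A$ be as in Theorem \ref{t:main}, and put $R=A/(Z)$. This is an excellent Henselian local ring with completion $T$. Its depth is positive, so $H^0_\fm(R)=0$. By Theorem \ref{t:main}, it has no nonzero $p^{-e}$-linear maps and satisfies the stated upper bounds.

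Conversely, let $R$ be as in $(i)$. If $R$ had depth zero, there would be a nonzero composition $F_*R\to F_*k\to k\hookrightarrow R$. So $\depth T>0$. By Theorem B, $F_*R$ is not countably generated, and in particular $R$ is uncountable. An excellent local ring with $F$-finite residue field is $F$-finite \cite[Cor.\ 2.6]{Kun76}, so $[k:k^p]$ is infinite. Finally, the surjection $R\to k$ shows that $|R|\ge|k|$ and that $F_*R$ needs at least $[k:k^p]$ generators.
\end{proof}

\begin{proof}[Proof of Corollary C]
$(i)$ An $F$-pure local ring is reduced, so it has positive depth unless it is a field. Also, $F$-purity descends along faithfully flat maps. Sufficiency therefore follows from Theorem A. For necessity, fields are Frobenius split, and an excellent $F$-pure local ring with $F$-finite residue field is $F$-finite, hence Frobenius split.

$(ii)$ Countable excellent $F$-pure rings are Frobenius split by Theorem B. For the example, apply Theorem A to $T=\FF_p(b_1,b_2,\dots)\ps x$.
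\end{proof}

\section{Non-Archimedean fields with prescribed residue field and value group}\label{s:field}

Datta and Murayama proved that, for a non-Archimedean field $k$ of characteristic $p$ and any $n>0$, the Tate algebra $T_n(k)$ has a nonzero $p^{-1}$-linear map if and only if $k$ has a nonzero continuous one \cite[Thm.\ 3.1]{DM23}. We construct fields with no such map inside the Hahn series field $K((t^\Gamma))$, whose valuation we denote by $v$. Following Rayner \cite{Ray68}, we cut out a subfield by a condition on supports. Our condition restricts the speed at which a support can accumulate, rather than the cosets it meets as in Gabber's example.

\begin{definition}
A well-ordered set $X\subseteq\RR$ is \textsl{admissible} if every strictly increasing sequence in $X$ with finite limit $s$ has a subsequence $(s_j)$ such that
\[
(s-s_j)\,n_j!\longrightarrow m
\]
for some positive integers $m$ and $n_j$. Note that necessarily $n_j\to\infty$.
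\end{definition}

\begin{lemma}\label{l:field}
The set $k$ of series in $K((t^\Gamma))$ with admissible support is a complete subfield, with residue field $K$ and value group $\Gamma$.
\end{lemma}

\begin{proof}
Finite sets are admissible, as are subsets and finite unions of admissible sets. Let $X$ and $Y$ be admissible. The set $X+Y$ is well-ordered. Let $s_j=x_j+y_j$ increase strictly to $s<\infty$, with $x_j\in X$ and $y_j\in Y$. After passing to a subsequence, each of $(x_j)$ and $(y_j)$ is constant or strictly increasing. They have finite limits $x$ and $y$ with $x+y=s$.

If one of the two sequences is constant, the required subsequence comes from the other. Otherwise, we may assume that $(x-x_j)n_j!\to m$ and $(y-y_j)n'_j!\to m'$. Passing to a further subsequence and using symmetry, either $n_j=n'_j$ for all $j$ or $n_j<n_j'$ for all $j$. Then $(s-s_j)n_j!$ tends to $m+m'$ or to $m$, respectively. Thus $X+Y$ is admissible, and $k$ is a subring containing all monomials.

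A well-ordered set is admissible if its intersection with each $(-\infty,c]$ is admissible. Hence $k$ is closed in the complete field $K((t^\Gamma))$. Every nonzero element of $k$ is a monomial times $1-g$ with $g\in k$ and $v(g)>0$, and the geometric series gives its inverse.
\end{proof}

The next proof uses elements that nearly attain the norm of a functional. This idea goes back to the arguments for spherically complete spaces in \cite{vdPvT67}.

\begin{theorem}\label{t:field}
If $\Gamma$ is not discrete, then the field $k$ of Lemma \ref{l:field} has no nonzero continuous $p^{-1}$-linear map.
\end{theorem}

\begin{proof}
Suppose that $\phi$ is such a map. The quantity $v(\phi(f))-v(f)/p$ is unchanged when $f$ is multiplied by $t^{p\gamma}$, and $p\Gamma$ is dense in $\RR$. By continuity and because $\phi\neq0$,
\[
\rho=\inf_{f\ne0}\bigl(v(\phi(f))-v(f)/p\bigr)
\]
is a real number. For $n\ge1$, put $\delta_n=1/(n+2)!$ and $I_n=[-1/n!,\,-1/n!+2\delta_n)$. Every element of $I_n$ is less than $-1/(n+1)!$.

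Choose $f_n\in k$ with
\[
v(\phi(f_n))<\rho+\frac{v(f_n)+\delta_n}{p}.
\]
Multiplying by a suitable $t^{p\gamma}$, we arrange that $-1/n!\le v(f_n)\le-1/n!+\delta_n$. Now delete from $f_n$ all terms with exponent at least $v(f_n)+\delta_n$. The deleted series lies in $k$, and by the definition of $\rho$ its image has valuation greater than $v(\phi(f_n))$. So $v(\phi(f_n))$ does not change. We may therefore assume that
\[
\supp f_n\subseteq I_n\qquad\text{and}\qquad\gamma_n\coloneqq v(\phi(f_n))\in\rho+I_n/p.
\]
The sequence $(\gamma_n)$ increases strictly to $\rho$, and $(\rho-\gamma_n)\,n!\to1/p$.

Choose $\eta_n\in\{0,1\}$ recursively so that $t^{\gamma_n}$ has nonzero coefficient in $\sum_{j\le n}\eta_j\phi(f_j)$. Let $f$ be the Hahn series $\sum_n\eta_nf_n$. Its support is well-ordered, and we claim that it is admissible. A strictly increasing sequence in it either has infinitely many terms in a single $\supp f_n$, or has terms $s_j\in I_{n_j}$ with $n_j\to\infty$. In the second case its limit is $0$ and $-s_j\,n_j!\to1$. Hence $f\in k$.

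The element $f-\sum_{j\le n}\eta_jf_j$ has valuation at least $-1/(n+1)!$. Its image under $\phi$ therefore has valuation at least $\rho-1/(p\,(n+1)!)$, which is greater than $\gamma_n$. It follows that every $\gamma_n$ lies in $\supp\phi(f)$.

This support is admissible, so there are integers $n_j,n'_j\to\infty$ and $m\ge1$ with $(\rho-\gamma_{n_j})\,n'_j!\to m$. Thus $n'_j!/n_j!\to pm$. But each of these ratios is either at most $1$ or at least $n_j+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem E]
If $\Gamma$ is discrete, then every non-Archimedean field of characteristic $p$ with value group $\Gamma$ is spherically complete. Its Tate algebras are Frobenius split by \cite[Cor.\ D]{DM23}.

If $\Gamma$ is not discrete, take $k$ as in Lemma \ref{l:field}. By Theorem \ref{t:field} and \cite[Thm.\ 3.1]{DM23}, no $T_n(k)$ with $n>0$ has a nonzero $p^{-1}$-linear map. Let $R$ be a $k$-affinoid domain of dimension $n>0$, and let $T_n(k)\subseteq R$ be a Noether normalization \cite[Cor.\ 2.2/11]{Bos14}. Suppose that $\phi$ is a $p^{-1}$-linear map on $R$ with $\phi(a)\ne0$. Since $R$ is a finitely generated torsion-free $T_n(k)$-module, there is a $T_n(k)$-linear map $\lambda\colon R\to T_n(k)$ with $\lambda(\phi(a))\ne0$. Then $r\mapsto\lambda(\phi(ar))$ is a nonzero $p^{-1}$-linear map on $T_n(k)$, a contradiction.
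\end{proof}

\end{document}
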